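# Minimum Degree Threshold for $F$-decompositions: the Divisibility Term

Claude

*Autonomous unpublished manuscript*

**Abstract.** The decomposition threshold $\delta_F$ of a graph $F$ is the normalized minimum degree above which every large $F$-divisible graph has an edge-decomposition into copies of $F$. Glock, Kühn, Lo, Montgomery and Osthus showed that if $\chi=\chi(F)\ge5$, then $\delta_F$ equals $1-1/(\chi+1)$, $1-1/\chi$ or the fractional threshold $\delta_F^*$, but their theorem does not say which. We settle this by expressing $\delta_F$, for every such $F$, in terms of $\delta_F^*$ and three greatest common divisors computed from the colorings of $F$. For $\chi\in\{3,4\}$ we obtain a similar formula, valid whenever $\delta_F>7/10$.

## 1 Introduction

An *$F$-decomposition* of a graph $G$ is a partition of $E(G)$ into copies of $F$. Write $m=e(F)$, and let $r$ be the greatest common divisor of the degrees of $F$. A graph with an $F$-decomposition must be *$F$-divisible*: $m$ divides its number of edges and $r$ divides all its degrees. Wilson [16] proved that this condition suffices for large complete graphs.

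The *decomposition threshold* $\delta_F$ is the infimum of all $\delta$ such that every sufficiently large $F$-divisible graph $G$ with $\delta(G)\ge\delta|G|$ has an $F$-decomposition. The *fractional threshold* $\delta_F^*$ is defined in the same way, except that one only asks for nonnegative weights on the copies of $F$ which sum to $1$ at each edge. Clearly $\delta_F^*\le\delta_F$.

Determining $\delta_F$ for every $F$ is Problem 3.2 in the survey of Glock, Kühn and Osthus [7]. The problem has two parts. The first is to evaluate $\delta_F^*$. Here Delcourt and Postle [4] recently proved $\delta^*_{K_3}=3/4$ on the way to Nash-Williams' conjecture. Delcourt, Henderson, Lesgourgues and Postle [3] disproved the conjectured value for larger cliques, and Granet and Horsley [8] settled long odd cycles.

The second part, which is our subject, is to determine $\delta_F$ from $\delta_F^*$. Building on work of Barber, Kühn, Lo and Osthus [1], Glock, Kühn, Lo, Montgomery and Osthus [6] found $\delta_F$ for all bipartite $F$, and proved the following.

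**Theorem 1.1 ([6]).** *Let $\chi=\chi(F)$. Then $\delta_F\le\max\{\delta_F^*,1-1/(\chi+1)\}$. If $\chi\ge5$, then $\delta_F\in\{\delta_F^*,\,1-1/\chi,\,1-1/(\chi+1)\}$.*

The proof of the second statement is indirect: it obtains absorbers from the assumption that $\delta_F$ is small. The authors remark that the shape of a formula for general $F$ is unclear. For vertex-disjoint copies of $F$, by contrast, the theorem of Kühn and Osthus [14] selects the threshold by an explicit arithmetic test. We give such a test for decompositions.

A *$k$-coloring* of $F$ is an ordered partition $(A_1,\dots,A_k)$ of $V(F)$ into independent sets, which may be empty. Let $\deg(A)$ be the sum of the degrees of the vertices in $A$.

**Definition 1.2.** For $k\ge\max\{\chi(F),4\}$, put
$$
\begin{aligned}
\theta_k&=\gcd\{\deg(v,A_1)-\deg(v,A_2):v\in A_3\},\\
\beta_k&=\gcd\{\deg(A_1)-\deg(A_2)\},\\
\gamma_k&=\gcd\{e(A_1,A_2)+e(A_3,A_4)-e(A_1,A_3)-e(A_2,A_4)\}.
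\end{aligned}
$$
Each gcd ranges over all $k$-colorings of $F$, and $\gcd\{0\}=0$.

Our main result is as follows.

**Theorem 1.3.** *Every graph $F$ with $\chi=\chi(F)\ge5$ satisfies*
$$
\delta_F=\begin{cases}
\max\{\delta_F^*,\,1-1/(\chi+1)\}&\text{if }\gamma_{\chi+1}\ne1,\\
\max\{\delta_F^*,\,1-1/\chi\}&\text{if }\gamma_{\chi+1}=1\text{ and }(\theta_\chi,\beta_\chi,\gamma_\chi)\ne(1,r,1),\\
\delta_F^*&\text{otherwise.}
\end{cases}
$$

Smaller chromatic numbers require more parameters. Let $L_k\subseteq\mathbb Z^{E(K_k)}$ be the group generated by the vectors $(e(A_i,A_j))_{i<j}$ of the $k$-colorings of $F$. It lies in the group $D_k$ of integer edge-weightings of $K_k$ with total divisible by $m$ and all weighted degrees divisible by $r$. Let $\mathcal P$ be the following set of five pairs, each with an associated value.

| $(s,t)$ | $(2,3)$ | $(2,4)$ | $(3,3)$ | $(3,4)$ | $(4,4)$ |
|---|---|---|---|---|---|
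| $\delta_{s,t}$ | $12/17$ | $5/7$ | $5/7$ | $8/11$ | $3/4$ |

**Definition 1.4.** Let $\chi(F)\le4$ and $(s,t)\in\mathcal P$. Consider the partitions $(A,B,C,D)$ of $V(F)$, with empty parts allowed, such that $e(A,C)=0$, $\chi(F[A])\le s$ and $\chi(F[C])\le t$.

- $\sigma_{s,t}$ is the gcd of $e(F[A\cup B])$ over those partitions in which $B$ and $D$ are independent sets.
- $\tau_{s,t}$ is the gcd of $e(A,B)$ over those partitions in which $e(B,D)=0$.

**Theorem 1.5.** *Let $\chi(F)\in\{3,4\}$. Let $\lambda_0(F)$ be the largest of $7/10$ and those of the following numbers that apply:*

- *$4/5$, if $\gamma_5\ne1$;*
- *$3/4$, if $\theta_4\ne1$ or $L_4\ne D_4$;*
- *$\delta_{s,t}$, if $\sigma_{s,t}\ne1$ or $\tau_{s,t}\ne1$.*

*Then $\max\{\delta_F,7/10\}=\max\{\delta_F^*,\lambda_0(F)\}$.*

Both theorems come from one general statement. For a finite graph $R$, the *blowup* $R(\infty)$ replaces each vertex by a countably infinite independent *class*, and each edge by a complete bipartite graph. A *vector* on a graph is a finitely supported integer weighting of its edges. It is *divisible* if its total is divisible by $m$ and its weighted degrees are divisible by $r$.

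**Definition 1.6.** Let $\Lambda(R)$ be the group generated by the copies of $F$ in $R(\infty)$, viewed as $0/1$ vectors. We call $R$ *flexible* if $\Lambda(R)$ contains every divisible vector on $R(\infty)$. Let $\lambda(F)$ be the supremum of $\delta(R)/|R|$ over all non-flexible $R$.

**Theorem 1.7.** *If $\chi(F)\ge3$, then $\max\{\delta_F,2/3\}=\max\{\delta_F^*,\lambda(F),2/3\}$.*

We do not evaluate $\delta_F^*$. Nor do we obtain a finite test when $\chi(F)\in\{3,4\}$ and $\delta_F\le7/10$.

Sections 2 and 3 contain notation and an outline, and Section 4 collects general tools. Section 5 proves the upper bound in Theorem 1.7, and Section 6 gives the lower bounds. In Section 7 we decide which cliques are flexible, and in Section 8 we pass from cliques to dense graphs. The theorems are deduced in Section 9 and illustrated in Section 10.

## 2 Notation

Throughout, $F$ is fixed, has no isolated vertices, and satisfies $\chi=\chi(F)\ge3$. Put $f=|F|$. Since $r\mid2m$, a graph whose degrees are all divisible by $2m$ is $F$-divisible. We write $R(n)$ for the blowup of $R$ with classes of size $n$.

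Vertices in the same class are *twins*. A vertex is *fresh* if it occurs in none of the finitely many vertices and edges given or chosen so far. The *profile* of a vector on $R(\infty)$ records the weighted degree of each vertex into each class.

A *signed graph* is a vector $z$ with entries in $\{0,\pm1\}$. Its positive and negative edges form graphs $z^+$ and $z^-$. An *alternating cycle* is an even cycle whose edges have signs $+,-,+,-,\dots$ in order. Every alternating cycle is divisible.

## 3 Proof Overview

A non-flexible graph yields a divisibility barrier, in the sense familiar from the work of Keevash and Mycroft [12] on matchings. This gives $\delta_F\ge\lambda(F)$.

For the upper bound we use the iterative absorption of [6], which requires us to absorb bounded divisible graphs and to cover all edges at one vertex. We do both with *switchers*, a notion from [6]. An integer combination of copies of $F$ may use an edge many times, so it is not yet a switcher. We show that these repetitions can always be removed inside a blowup. Prescribed vertices of the host graph need not have twins, and we handle them by placing them in blowups of flexible cliques.

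It remains to compute $\lambda(F)$. For cliques this is done by comparing colorings that differ by transpositions. The expression defining $\gamma_k$, and the double transposition isolating it, appear in the $C_4$-condition of Bradač, Christoph and Gishboliner [2]. Related manipulations are classical for integral designs [9]. A general dense graph is flexible once all alternating 4-cycles lie in $\Lambda(R)$. Above minimum degree $3/4$, each such cycle is a sum of cycles inside cliques. Between $7/10$ and $3/4$ this can fail in two ways, which are measured by $\sigma_{s,t}$ and $\tau_{s,t}$.

## 4 General Lemmas

We take two definitions from [6]. Let $\delta_F^{vx}$ be the infimum of all $\delta$ with the following property: if $G$ is large, $\delta(G)\ge\delta|G|$ and $r\mid\deg(x)$, then edge-disjoint copies of $F$ cover all edges at $x$.

A *$(\delta,\mu,h)$-vortex* in $G$ is a sequence $V(G)=U_0\supseteq\dots\supseteq U_\ell$ with $|U_i|=\lfloor\mu|U_{i-1}|\rfloor$ and $|U_\ell|=h$, such that every vertex of $U_{i-1}$ has at least $\delta|U_i|$ neighbors in $U_i$.

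**Lemma 4.1 ([6, Lemmas 4.3 and 5.1]).**

1. *Let $1/h'\ll\mu$. If $|G|\ge h'$, $\delta(G)\ge\delta|G|$ and $x\in V(G)$, then $G$ has a $(\delta-\mu,\mu,h)$-vortex with $x\in U_\ell$ and $\lfloor\mu h'\rfloor\le h\le h'$.*
2. *Let $\delta\ge\max\{\delta_F^*,\delta_F^{vx}\}$ and $1/h\ll\mu,1/f$. Suppose that $G$ is $F$-divisible, has $\delta(G)\ge(\delta+3\mu)|G|$, and has a $(\delta+4\mu,\mu,h)$-vortex. Then $G-H$ has an $F$-decomposition for some $H\subseteq G[U_\ell]$.*

In [6] the second item is stated with the approximate decomposition threshold. As noted there, this is at most $\delta_F^*$ by the theorem of Haxell and Rödl [10].

For the rest of this section, assume that $\delta\ge\max\{\delta_F^*,2/3\}$.

**Lemma 4.2.** *Let $1/n\ll\mu,1/f$, let $G$ have $n$ vertices and $\delta(G)\ge(\delta+\mu)n$, and let $e\in E(G)$. Then $e$ lies in a subgraph $G'$ with a fractional $F$-decomposition, such that $|G'|\ge n-1$ and $\deg_{G'}(v)\ge\deg_G(v)-40m-1$ for all $v\in V(G')$. In particular, $e$ lies in a copy of $F$.*

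*Proof.* Deleting at most one vertex outside $e$, assume that $n$ is even. Put $M=2m$, and choose $\rho(v)\in\{1,\dots,M\}$ with $\rho(v)\equiv-\deg(v)\pmod M$. The sum of these numbers is even, say $2N$. List the vertices, repeating each $v$ consecutively $\rho(v)$ times, and pair position $j$ with position $j+N$. This gives a loopless multigraph with degrees $\rho(v)$.

Split this multigraph greedily into $2M$ matchings, and split each matching evenly into ten. We obtain sets $X_1,\dots,X_{20M}$, each of even size at most $n/10+2$, such that $v$ lies in exactly $\rho(v)$ of them.

By Dirac's theorem we can successively delete a perfect matching of each $G-X_i$, avoiding $e$. The degree of $v$ drops by $20M-\rho(v)$, so all degrees become divisible by $M$. The resulting graph is $F$-divisible, and the definition of $\delta_F^*$ applies. ∎

**Lemma 4.3.** *Let $1/n\ll\mu,\eta,1/f$, let $G$ have $n$ vertices and $\delta(G)\ge(\delta+\mu)n$, and let $x\in V(G)$. Then edge-disjoint copies of $F$ cover all but at most $\eta n$ edges at $x$.*

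*Proof.* Take $1/k_0,\varepsilon\ll\rho\ll\mu,\eta,1/f$. Apply the degree form of the regularity lemma [13] to $G-x$, refining the partition into neighbors and non-neighbors of $x$. We get at most $\varepsilon n$ exceptional vertices and $k$ clusters of a common size $N$, where $k_0\le k=O(1)$.

Form the reduced graph of $\varepsilon$-regular pairs of density at least $\rho$. Add $x$, joined to the clusters inside $N(x)$. This graph has relative minimum degree at least $\delta+\mu/2$. By Lemma 4.2, it has a subgraph containing all but $40m+1$ of its edges at $x$ and admitting a fractional decomposition $w$.

For each copy $P\ni x$ of $F$ in this subgraph, greedily embed $\lfloor(1-\eta/2)w(P)N\rfloor$ copies of $F$ into $G$. Each keeps $x$ fixed and places the other vertices in the clusters prescribed by $P$. At every moment, each cluster in $N(x)$ has at least $\eta N/2$ vertices whose edge to $x$ is unused. The counting lemma therefore gives $\Omega(n^{f-1})$ embeddings that reuse no edge at $x$. Only $O(n)$ other edges have been used, and they exclude $O(n^{f-2})$ embeddings. So the process can be completed.

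It leaves at most $(\eta/2+\varepsilon+(40m+1)/k)n+O(1)\le\eta n$ edges at $x$ uncovered. ∎

## 5 Switchers

A *switcher* for a signed graph $z$ is a finite graph $S$, edge-disjoint from $z$, such that both $S\cup z^+$ and $S\cup z^-$ have $F$-decompositions. It is then also a switcher for $-z$. In an infinite host graph, we call $z$ *free* if it has a switcher avoiding any prescribed finite set of edges.

**Observation 5.1.** *Let $z=z_1+\dots+z_N$ be a sum of signed graphs. Suppose that every edge occurs in at most two of them, with opposite signs if it occurs twice. Let $E_2$ be the set of edges occurring twice. If the $z_i$ have pairwise edge-disjoint switchers $S_i$ containing no edge of any $z_j$, then $E_2\cup\bigcup_iS_i$ is a switcher for $z$.*

Indeed, the graphs $z_i^+$ partition $E_2\cup z^+$, and the graphs $z_i^-$ partition $E_2\cup z^-$. When applying this observation, we choose the switchers of free summands last, so that their disjointness is automatic.

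### 5.1 Switchers in blowups

Call a pair of classes of $R(\infty)$ *active* if some copy of $F$ has an edge between them. Switchers for alternating cycles are also constructed in [6]. We need a version with no degree assumption on $R$.

**Lemma 5.2.** *Every alternating cycle between the classes $X,Y$ of an active pair is free.*

*Proof.* Fix a finite set of edges to be avoided. Let $P$ be a copy of $F$ with an edge $uv$, where $u\in X$ and $v\in Y$. For $q\ge f$ and distinct vertices $x,x'\in X$ and $y_i,y_i'\in Y$, put
$$z_q=\sum_{i=1}^q(xy_i+x'y_i'-x'y_i-xy_i').$$

For each $w\in V(P)\setminus\{u,v\}$, take fresh twins $(w,i)$, $i\in\mathbb Z_q$. Choose distinct residues $t_w\in\mathbb Z_q$. Let $P_i$ be the copy of $P$ on $x$, $y_i$ and the vertices $(w,i)$. Let $P_i'$ be the copy on $x'$, $y_i'$ and the vertices $(w,i+t_w)$. These $2q$ copies are edge-disjoint.

Let $S_q$ be their union with the edges of $z_q^+$ removed. The vertices $x,x'$ have the same neighborhood in $S_q$. Exchanging them turns our decomposition of $S_q\cup z_q^+$ into one of $S_q\cup z_q^-$. Thus $S_q$ is a switcher for $z_q$, and each of its edges has a fresh end.

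Any alternating 4-cycle between $X$ and $Y$ equals $z_{q+1}-z_q$, where $y_i,y_i'$ are fresh for $i\le q$. By Observation 5.1, it is free.

For longer cycles, regard positive edges as directed from $X$ to $Y$ and negative edges as directed from $Y$ to $X$. Alternating cycles then become directed cycles. Given $v_1\dots v_{2p}$, take fresh vertices $w_i$, with $w_i$ in the class opposite to $v_i$. The cycle is the sum of the directed 4-cycles
$$v_iv_{i+1}w_{i+1}w_i\quad(i\in\mathbb Z_{2p}),\qquad w_1w_{2j}w_{2j+1}w_{2j+2}\quad(1\le j<p).$$
Every new edge has a fresh end and occurs twice, with opposite signs. Observation 5.1 applies again. ∎

In the same orientation, a vector with zero profile is a circulation on each pair of classes, and hence a sum of alternating cycles. So if it is supported on active pairs, it lies in $\Lambda(R)$. If it is moreover a signed graph, then the cycles can be taken edge-disjoint, and it is free.

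**Lemma 5.3.** *Every signed graph $z\in\Lambda(R)$ is free.*

*Proof.* Fix a finite set of edges to be avoided. Write $z=\sum_P\epsilon_PP$, where $P$ runs over a finite list of copies of $F$, possibly with repetitions, and $\epsilon_P=\pm1$.

For each $P$ in turn, take a copy $\hat P$ on fresh twins $\hat x$ of its vertices $x$. For each $x\in V(P)$, take also a copy $S_x$ of $P-x$ on fresh twins. Let $N_x\subseteq V(S_x)$ correspond to $N_P(x)$. Then $S_x$ is a switcher for $\sum_{y\in N_x}(xy-\hat xy)$, and the empty graph is a switcher for $\hat P$. Hence $\bigcup_xS_x$ is a switcher for
$$z_P=\hat P+\sum_{x\in V(P)}\sum_{y\in N_x}(xy-\hat xy).$$

The signed graph $z_P$ has the same profile as $P$. Every edge of $z_P$ and of its switcher has a fresh end. Therefore $z'=z-\sum_P\epsilon_Pz_P$ is a signed graph with zero profile. It is supported on active pairs, so it is free. Now apply Observation 5.1 to $z=z'+\sum_P\epsilon_Pz_P$. ∎

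### 5.2 Switchers in dense graphs

For the rest of Section 5, fix $\delta<1$ with
$$\delta\ge\max\{\delta_F^*,\lambda(F),2/3\}.$$
Define $k\ge4$ by $1-1/(k-1)\le\delta<1-1/k$. Every $R$ with $\delta(R)>\delta|R|$ is flexible. In particular, $K_k$ is flexible.

**Lemma 5.4.** *Let $1/n\ll1/b'\ll1/b,\mu,1/f$, and let $G$ have $n$ vertices and $\delta(G)\ge(\delta+\mu)n$. Every divisible signed graph $z$ in $G$ on at most $b$ vertices has a switcher in $G$ on at most $b'$ vertices.*

*Proof.* Let $X$ be the vertex set of $z$, and call its elements *roots*. We first find a blowup by sampling, as in Lang [15]. Take $1/b'\ll1/t\ll1/s\ll1/b,\mu,1/f$.

By the hypergeometric Chernoff bound [11], at least half of the ordered $s$-tuples $W$ of distinct vertices outside $X$ have the following property: each vertex of $X\cup W$ has at least $(\delta+\mu/2)s$ neighbors in $W$. A positive proportion of these tuples, depending only on $s$ and $b$, induce the same labeled graph $R$ on $X\cup[s]$. By Erdős's theorem on complete partite hypergraphs [5], $G$ contains the graph obtained from $R$ by blowing up each non-root to $t$ vertices, with the roots in their given positions.

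Let $\Gamma$ be the corresponding graph with infinite non-root classes. It suffices to find a switcher for $z$ in $\Gamma$. Indeed, there are finitely many possible pairs $(R,z)$, so $t$ may be chosen large enough for all of them.

Put $R_0=R-X$. Then $R_0$ is flexible, and any $k-1$ vertices of $R$ have a common neighbor in $R_0$. We shall use the following consequence.

(∗) Let $x$ be a root, and let $Q$ be a clique of at most two non-root classes adjacent to $x$. Then there is a non-root class $Z$ such that $\Gamma$ contains a copy of $K_k(\infty)$ whose parts include $Z\cup\{x\}$ and the classes of $Q$.

To see this, extend $Q$ to a $(k-1)$-clique of $R_0$ inside $N(x)$, and let $Z$ be a common neighbor of this clique. By Lemma 5.3, every divisible signed graph in this copy of $K_k(\infty)$ is free.

We now reduce $z$ to zero by subtracting divisible signed graphs.

1. For each edge $e$ of $z$, Lemma 4.2 gives a copy of $F$ through $e$ in $R[e\cup[s]]$. Realize it in $\Gamma$ on fresh non-roots, and subtract it with sign $z(e)$. Afterwards no edge joins two roots.

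2. Fix, for each root $x$, a non-root class $Y_x$ adjacent to it. Suppose that $xy$ is a current edge with sign $\epsilon$, that $y\in Y$, and that $Y'$ is a non-root class adjacent to both $x$ and $Y$. Apply (∗) to $\{Y,Y'\}$, and take fresh $y'\in Y'$ and $w\in Z$. Subtracting the free cycle $\epsilon(xy-yw+wy'-y'x)$ replaces $xy$ by $xy'$ and creates no other edge at a root. Since $x,Y,Y_x$ have a common neighbor in $R_0$, two such moves replace $xy$ by an edge from $x$ to $Y_x$. Do this for all edges at all roots.

3. Let $z'$ be the current vector, which is still divisible. For each root $x$, apply (∗) to $\{Y_x\}$ and take a fresh $w\in Z$. Subtract $\sum_yz'(xy)(xy-wy)$, which is divisible and hence free.

4. What remains is a divisible signed graph on $R_0(\infty)$. It is free by Lemma 5.3, and we subtract it.

Each edge of $z$ occurs in exactly one subtracted term. Every other edge involved is created once and removed once. The terms in Step 1 have empty switchers, and all other terms are free. Observation 5.1 gives a switcher for $z$. ∎

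### 5.3 From switchers to decompositions

**Lemma 5.5.** $\delta_F^{vx}\le\delta$.

*Proof.* Let $1/n\ll1/h'\ll\eta\ll\nu\ll\mu,1/f$. Let $G$ have $n$ vertices and $\delta(G)\ge(\delta+2\mu)n$, and suppose that $r\mid\deg(x)$. By Lemma 4.1, take a $(\delta+\mu,\nu,h)$-vortex with $x\in U_\ell$ and $\lfloor\nu h'\rfloor\le h\le h'$. Put $U_{\ell+1}=\{x\}$ and $W_i=U_i\setminus U_{i+1}$.

For each $Y\subseteq N(x)\cap U_\ell$ with $r\mid|Y|$, choose a vertex $w$ and paths $x\,y\,p_y\,q_y\,w$ for $y\in Y$. Take all the vertices $w,p_y,q_y$ in $W_0$ and distinct, also for different $Y$. Give each path the signs $+,-,+,-$. The sum $z_Y$ of these paths is divisible.

By repeated use of Lemma 5.4, choose edge-disjoint switchers $S_Y$ avoiding $G[U_1]$ and all these paths. Reserve the switchers, together with the path edges not incident to $x$. The number of reserved edges is bounded independently of $n$, and none lies inside $U_1$.

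For $i=0,\dots,\ell-1$, we cover the remaining unreserved edges from $x$ to $W_i$ in two stages, never using a reserved edge.

First, apply Lemma 4.3 to the unused edges of $G[W_i\cup\{x\}]$. This leaves at most $\eta|U_i|$ edges $xy$ with $y\in W_i$. Second, cover each such $xy$ by Lemma 4.2, taking the other vertices of the copy from those vertices of $W_{i+1}$ not yet used in this stage.

The second stage uses at most $f\eta|U_i|\le\nu|U_{i+1}|$ vertices of $W_{i+1}$, and no vertex of $U_{i+2}\setminus\{x\}$. Hence every graph to which the two lemmas are applied has relative minimum degree at least $\delta+\mu/2$.

At the end, the uncovered unreserved edges at $x$ lead to a set $Y\subseteq U_\ell$. Each $S_{Y'}\cup z_{Y'}^-$ is decomposable, and $z_{Y'}^-$ has no edge at $x$. So the number of reserved edges at $x$ is divisible by $r$, and therefore $r\mid|Y|$. Decomposing $S_Y\cup z_Y^+$, and $S_{Y'}\cup z_{Y'}^-$ for all $Y'\ne Y$, covers the remaining edges at $x$. ∎

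**Lemma 5.6.** $\delta_F\le\delta$.

*Proof.* Let $1/n\ll1/h'\ll\mu,1/f$, and let $G$ be an $F$-divisible graph on $n$ vertices with $\delta(G)\ge(\delta+6\mu)n$. Take a $(\delta+5\mu,\mu,h)$-vortex as in Lemma 4.1.

For each $F$-divisible $H\subseteq G[U_\ell]$, Lemma 5.4 gives a graph $S_H$ of bounded size such that both $S_H$ and $S_H\cup H$ are decomposable. Choose these graphs edge-disjoint from each other and from $G[U_1]$.

The graph $G'=G-\bigcup_HS_H$ is $F$-divisible, and our sequence is a $(\delta+4\mu,\mu,h)$-vortex in it. By Lemmas 4.1 and 5.5, $G'-H$ is decomposable for some $H\subseteq G[U_\ell]$. This $H$ is $F$-divisible. Decomposing $S_H\cup H$ and all other $S_{H'}$ completes a decomposition of $G$. ∎

## 6 Lower bounds

**Lemma 6.1.** $\delta_F\ge\lambda(F)$.

*Proof.* Let $R$ be non-flexible. In any divisible vector, we can replace each unit of weight on an edge by a path of length three through fresh twins, by subtracting an alternating 4-cycle. Thus the divisible vectors are generated by divisible signed graphs. Some divisible signed graph $z$ therefore lies outside $\Lambda(R)$.

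Extend each edge of $z^+$ to a copy of $K_{2m,2m}$ using fresh twins of its ends. Let $J$ be the union of these copies. Both $J$ and $J'=J-z$ are $F$-divisible graphs.

For large $n$ divisible by $2m$, the graphs $R(n)-J$ and $R(n)-J'$ are $F$-divisible and have minimum degree $\delta(R)n-O(1)$. They differ by $z\notin\Lambda(R)$, so they are not both decomposable. Hence $\delta_F\ge\delta(R)/|R|$. ∎

Put $T_{s,t}=1/(1-\delta_{s,t})$. For $a,c\ge2$, let
$$g(a,c)=\frac{a+c-2}{ac-1}.$$
Then $T_{s,t}=4-g(s,t)$ for $t\le3$, $T_{s,4}=4-1/s$ for $s\le3$, and $T_{4,4}=4$. Note also that $4-g(2,2)=10/3$ and $g(a,c)\ge1/a$.

The *balanced weighting* of two disjoint cliques of sizes $a,c$ gives each vertex of the first weight $(c-1)/(ac-1)$, and each vertex of the second weight $(a-1)/(ac-1)$. Its total is $2-g(a,c)$. Either clique together with one vertex of the other has weight exactly $1$.

**Lemma 6.2.** *Let $\chi\le4$ and $(s,t)\in\mathcal P$. If $\sigma_{s,t}\ne1$ or $\tau_{s,t}\ne1$, then $\lambda(F)\ge\delta_{s,t}$.*

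*Proof.* Let $A,C$ be disjoint cliques of sizes $s,t$, where a size equal to $4$ is replaced by a large $N$. Give them the balanced weighting. Join $A\cup C$ completely to a set $B\cup D$, chosen as follows.

- If $\sigma_{s,t}\ne1$, let $B$ and $D$ be two adjacent single vertices, each of weight $1$.
- Otherwise, let $B$ and $D$ be disjoint $N$-cliques with no edges between them and with the balanced weighting.

Every vertex is non-adjacent to total weight $1$, counting itself. The total weight tends to $T_{s,t}$ as $N\to\infty$. So a finite blowup $R$ with these proportions has $\delta(R)/|R|\to\delta_{s,t}$.

Since $\chi\le4$, every copy of $F$ in $R(\infty)$ induces a partition as in Definition 1.4. In the first case, every vector of $\Lambda(R)$ thus has weight divisible by $\sigma_{s,t}$ inside the blowup of $A\cup B$. In the second, it has weight divisible by $\tau_{s,t}$ between the blowups of $A$ and $B$. For an alternating 4-cycle through $A,B,C,D$, this weight is $\pm1$. Hence $R$ is not flexible. ∎

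## 7 Flexible cliques

**Lemma 7.1.** *Let $k\ge\max\{\chi,4\}$. Then $K_k$ is flexible if and only if $\theta_k=1$ and $L_k=D_k$.*

*Proof.* Let $V_1,\dots,V_k$ be the classes of $K_k(\infty)$. Let $\pi$ sum the weights of a vector over each pair of classes. It maps $\Lambda(K_k)$ onto $L_k$, and the divisible vectors onto $D_k$. So flexibility implies $L_k=D_k$.

For $x\in V_3$, the quantity $\deg_z(x,V_1)-\deg_z(x,V_2)$ is divisible by $\theta_k$ for all $z\in\Lambda(K_k)$. It equals $\pm1$ on an alternating cycle through $x$, $V_1$, a twin of $x$, and $V_4$. So flexibility implies $\theta_k=1$.

Conversely, assume both conditions. For fixed $i$, consider the vectors $(\deg(v,A_j))_{j\ne i}$, over all $k$-colorings and all $v\in A_i$. Transposing two colors and using $\theta_k=1$, we see that they generate every difference of two unit vectors. Their coordinate sums are the degrees of $F$. Hence they generate exactly the vectors $a\in\mathbb Z^{k-1}$ with coordinate sum divisible by $r$.

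Now compare a copy of $F$ through $x\in V_i$ with the copy obtained by replacing $x$ by a twin $x'$. Combining such differences, we find for each such $a$ an element of $\Lambda(K_k)$ with profile $a$ at $x$, $-a$ at $x'$, and zero elsewhere.

Let $z$ be divisible. As $L_k=D_k$, we may subtract an element of $\Lambda(K_k)$ and assume that $\pi(z)=0$. The profiles of the vertices in each class then sum to zero, and each has coordinate sum divisible by $r$. By the previous paragraph, we may further assume that $z$ has zero profile. Then $z\in\Lambda(K_k)$ by the remark after Lemma 5.2. ∎

**Lemma 7.2.** *Let $k\ge\max\{\chi,5\}$.*

1. *$K_k$ is flexible if and only if $(\theta_k,\beta_k,\gamma_k)=(1,r,1)$.*
2. *If $k\ge\chi+1$, then $\theta_k=1$ and $\beta_k=r$.*
3. *If $k\ge\chi+2$, then $K_k$ is flexible.*

*Proof.* Write $[ij]$ for the unit vector of the edge $ij$. For $a\in\mathbb Z^{E(K_k)}$, put $\ell(a)=a_{12}+a_{34}-a_{13}-a_{24}$.

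For the first item, it suffices to show that $L_k=D_k$ if and only if $\beta_k=r$ and $\gamma_k=1$. Suppose that $L_k=D_k$. The vector $[12]-[25]+[45]-[14]$ lies in $D_k$ and has $\ell=1$, so $\gamma_k=1$. The vector $r[14]-r[34]$ lies in $D_k$, and its degrees at $1$ and $2$ differ by $r$. Thus $\beta_k\mid r$, while $r\mid\beta_k$ always holds.

Now suppose that $\beta_k=r$ and $\gamma_k=1$. The group $L_k$ is invariant under permutations of $[k]$. For the transpositions $(14)$ and $(23)$ we have
$$\bigl(1-(14)\bigr)\bigl(1-(23)\bigr)a=\ell(a)\bigl([12]+[34]-[13]-[24]\bigr).$$
Hence $L_k$ contains all alternating 4-cycles.

A single transposition shows that the degree sequences of elements of $L_k$ include $r$ times every difference of two unit vectors. A coloring has degree sum $2m$. So these sequences include every element of $(r\mathbb Z)^k$ with sum divisible by $2m$. Modulo $L_k$, any $a\in D_k$ may therefore be assumed to have all degrees zero.

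Using the cycles $i\,j\,1\,2$, remove all edges $ij$ with $i,j\ge3$. Using the cycles $2\,j\,1\,3$, remove all edges $2j$ with $j\ge4$. What remains is supported on the star at $1$ and the edge $23$, and has all degrees zero. It is therefore zero.

For the second item, take any edge $uv$ and a coloring with $v\in A_3$, $u\in A_4$ and $A_1=\emptyset$. Moving $u$ to $A_1$ changes $\deg(v,A_1)-\deg(v,A_2)$ by $1$, and changes $\deg(A_1)-\deg(A_2)$ by $\deg(u)$.

For the third item, we may also take $A_2=\emptyset$. Consider the four colorings with $u\in A_1$ or $A_4$, and $v\in A_2$ or $A_3$. The alternating sum of their vectors is an alternating 4-cycle. So $L_k$ contains all such cycles, including one with $\ell=1$. Thus $\gamma_k=1$. ∎

## 8 Flexibility of dense graphs

In this section, fix a graph $R$ with $\delta(R)>2|R|/3$. Let $\xi$ be the quotient map from the group of vectors on $R(\infty)$ to its quotient by $\Lambda(R)$.

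A *potential* on a subgraph $Q\subseteq R$ is a representation
$$\xi(uv)=\alpha+\varphi(u)+\varphi(v)\qquad\text{for all }uv\in E(Q(\infty)),$$
where $m\alpha=0$ and $r\varphi(u)=0$ for all $u$. If $Q$ has a potential, then $\xi$ vanishes on all divisible vectors on $Q(\infty)$. Since $r\mid2m$, we may replace $(\alpha,\varphi)$ by $(\alpha-2\epsilon,\varphi+\epsilon)$ whenever $r\epsilon=0$.

**Lemma 8.1.** *Let $Q\subseteq R$ be such that any three vertices of $Q$ have a common neighbor in $Q$. Suppose that $\xi$ vanishes on all alternating 4-cycles in $Q(\infty)$, and on all divisible vectors on the blowup of any triangle of $Q$. Then $Q$ has a potential.*

*Proof.* For vertices $u,v$ of $Q(\infty)$, put $\omega(u,v)=\xi(uw)-\xi(vw)$, where $w$ is a common neighbor. The condition on 4-cycles makes this independent of $w$. A common neighbor of three vertices shows that $\omega(u,v)+\omega(v,v')=\omega(u,v')$.

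If $u,v$ are adjacent, then $r(uw-vw)$ is a divisible vector on a triangle, so $r\omega(u,v)=0$. By connectivity this holds for all $u,v$.

Fix $u_0$ and put $\varphi(u)=\omega(u,u_0)$. Then $\xi(uv)-\varphi(u)-\varphi(v)$ agrees on incident edges, so it is a constant $\alpha$. For a triangle $uvw$, the vector $m(uv+uw-vw)$ is divisible and has total $m$. Hence $m\alpha=0$. ∎

### 8.1 Minimum degree above $3/4$

**Lemma 8.2.** *If $k\ge5$, $K_k$ is flexible and $\delta(R)>(1-1/(k-1))|R|$, then $R$ is flexible.*

*Proof.* Every clique of order at most $k$ lies in a copy of $K_k$. So $\xi$ vanishes on the divisible vectors on its blowup. Also, any four vertices have a common neighbor.

Given an alternating 4-cycle $u\,w\,v\,w'$, take a fresh common neighbor $p$ of its vertices. The cycle is the sum of alternating cycles on $u\,w\,v\,p$ and $u\,p\,v\,w'$. If $uv$ is an edge, both lie in copies of $K_4$. So $\xi$ vanishes on all alternating 4-cycles with a chord. In general both summands have a chord, namely $wp$ and $w'p$. So $\xi$ vanishes on all alternating 4-cycles, and Lemma 8.1 applies. ∎

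### 8.2 Minimum degree above $7/10$

Write $\delta(R)=(1-1/T)|R|$, and assume that $T>10/3$. Give every vertex mass $T/|R|$. Say that $v$ *misses* $u$ if they are non-adjacent, which includes the case $u=v$. Each vertex is missed by a set of mass at most $1$. Double counting gives the following principle.

(†) Put nonnegative weights on some vertices. If every vertex of a set $W$ misses total weight at least $1$, then the mass of $W$ is at most the total weight.

Let $\omega$ be an antisymmetric function from the directed edges of $R$ to an abelian group, with sum zero around every triangle. A 4-cycle is *twisted* if the sum of $\omega$ around it is non-zero.

A *frame* consists of disjoint non-empty cliques $A,B,C,D$ such that cyclically consecutive cliques are completely joined, and some 4-cycle through $A,B,C,D$ is twisted. Replacing a vertex of this cycle by another in the same clique changes the sum by two triangles. Thus all such 4-cycles are twisted.

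**Lemma 8.3.** *If $R$ has a twisted 4-cycle, then it has a frame with $(|A|,|B|,|C|,|D|)=(s,4,t,4)$, where $(s,t)\in\mathcal P$ and $T\le T_{s,t}$.*

*Proof.* Call a part of a frame *large* if it has at least four vertices, and *small* otherwise. Choose a frame whose part sizes, listed in increasing order, are lexicographically largest. Subject to this, choose one with two opposite large parts if possible. Denote its sizes by $a,b,c,d$.

Every vertex $v$ misses an entire part. Otherwise $v$ would be adjacent to all vertices of a twisted cycle, which would then be a sum of four triangles.

Suppose that $C$ is the only part that $v$ misses entirely. Then $v$ misses a vertex of $A$, or at least $\max\{1,b-a\}$ vertices of $B$, or at least $\max\{1,d-a\}$ vertices of $D$. If not, then
$$(A\cup\{v\},\ B\cap N(v),\ C,\ D\cap N(v))\tag{1}$$
is a frame in which $A$ has grown and every part that shrank still has size at least $a+1$. This contradicts our choice.

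Put $h(b,a)=\max\{1,b-a\}/b$. Choose nonnegative $x_A,x_B,x_C,x_D$ with sum at most $1$. For each part $X$, spread weight $1-x_X$ evenly over the part opposite to $X$. Suppose that
$$x_A\le\min\left\{\frac{1-x_C}{a},\ (1-x_D)\,h(b,a),\ (1-x_B)\,h(d,a)\right\},\tag{2}$$
and that the three symmetric inequalities hold. Then every vertex misses weight at least $1$, and (†) gives
$$T\le4-(x_A+x_B+x_C+x_D).$$

We always have $h(b,a)\ge\max\{1/b,1/(a+1)\}$. If $a\le3<b$, then $h(b,a)\ge1/2$, except that $h(4,3)=1/4$ and $h(5,3)=2/5$. These bounds verify (2) in each case below. Unspecified variables are zero.

**Case 1: at least three parts are small.** If all sizes are at most $4$, set all four variables to $1/5$. Otherwise one part has size at least $5$, and we set the variables of the three small parts to $1/4$. Either way $T<10/3$, a contradiction.

**Case 2: exactly two parts are small, and they are consecutive.** Say these are $A$ and $B$. Suppose that $(d,a)=(4,3)$, and that a vertex $v$ as above misses nothing in $A\cup B$ and just one vertex of $D$. Then (1) has the same multiset of sizes and two opposite large parts, contrary to our choice. So in (2) we may replace $h(d,a)=h(4,3)$ by $1/2$. The same applies to $h(c,b)$ in the inequality for $x_B$.

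If neither $(d,a)$ nor $(c,b)$ equals $(5,3)$, take $x_A=x_B=1/3$. Otherwise, say $d=5$, and take $x_A=x_B=2/7$ and $x_D=2/21$. Both choices give $T\le10/3$, a contradiction.

**Case 3: two opposite parts are large.** Say $b,d\ge4$ and $a\le c$. Use the following values, noting that $h(b,1),h(d,1)\ge3/4$.

| Sizes | Variables | Upper bound on $T$ |
|---|---|---|
| $a=1$ | $x_A=2/3$ | $10/3$ |
| $2\le a\le c\le3$ | $x_A=\frac{c-1}{ac-1}$, $x_C=\frac{a-1}{ac-1}$ | $4-g(a,c)$ |
| $a=2$, $c\ge4$ | $x_A=1/2$ | $7/2$ |
| $a=3$, $c\ge4$, $b,d\ge5$ | $x_A=1/3$ | $11/3$ |
| $a=3$, $c\ge4$, $b=4$ (symmetrically $d=4$) | $x_A=1/5$, $x_B=2/15$ | $11/3$ |
| $a\ge4$ | all zero | $4$ |

As $T>10/3$, neither $a=1$ nor $a=c=2$ is possible. In every other case, $(s,t)=(\min\{a,4\},\min\{c,4\})$ lies in $\mathcal P$ and satisfies $T\le T_{s,t}$. Passing to subsets of the parts gives the required frame. ∎

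**Lemma 8.4.** *Let $\chi\le4$ and let $K_4$ be flexible. Suppose that $\sigma_{s,t}=\tau_{s,t}=1$ for all $(s,t)\in\mathcal P$ with $T\le T_{s,t}$. Then $R$ is flexible.*

*Proof.* Every triangle of $R$ lies in a copy of $K_4$. By Lemma 8.1, every clique of order at least $4$ has a potential, and it suffices to prove that $\xi$ vanishes on all alternating 4-cycles. We use the same letter for a vertex set of $R$ and for its blowup.

*Step 1: cycles with a chord.* Let the chord join the classes $B$ and $D$. Let $W$ be their common neighborhood in $R$, which has mass at least $T-2$. Suppose first that the other two vertices lie in the same component of $R[W]$. A walk between them expresses the cycle as a sum of alternating 4-cycles in copies of $K_4$, and we are done.

Otherwise, extend these two vertices to maximal cliques $A,C$ of $R[W]$, of sizes $2\le a\le c$. Every vertex of $W$ misses one of these cliques entirely, and at least one vertex of the other. The balanced weighting and (†) give $T\le4-g(a,c)$. Hence $(s,t)=(\min\{a,4\},\min\{c,4\})$ lies in $\mathcal P$ and satisfies $T\le T_{s,t}$. Shrink $A,C$ to sizes $s,t$, keeping the two given vertices.

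Take potentials $(\alpha_1,\varphi_1)$ on $A\cup B\cup D$ and $(\alpha_2,\varphi_2)$ on $C\cup B\cup D$. Comparing them on the edges between $B$ and $D$ shows that $\varphi_1-\varphi_2$ is constant on each of these two classes. Normalize so that it is $0$ on $D$, and let $\epsilon$ be its value on $B$. Then $\alpha_1=\alpha_2-\epsilon$.

Put $\varphi=\varphi_1-\epsilon$ on $A$ and $\varphi=\varphi_2$ on $B\cup C\cup D$. On the edges of the two blown-up cliques,
$$\xi(uv)-\alpha_2-\varphi(u)-\varphi(v)=\begin{cases}\epsilon&\text{if }u,v\in A\cup B,\\0&\text{otherwise.}\end{cases}$$
Each partition in the definition of $\sigma_{s,t}$ gives a copy of $F$ on these edges, and $\xi$ vanishes on that copy. Therefore $\sigma_{s,t}\epsilon=0$, so $\epsilon=0$. Thus $\xi$ vanishes on our cycle.

*Step 2: all cycles.* For adjacent vertices $u,v$ of $R(\infty)$, put $\omega(u,v)=\xi(uw)-\xi(vw)$, where $w$ is a common neighbor. By Step 1 this is well defined. It is antisymmetric, and it sums to zero around triangles, since every triangle has a common neighbor.

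For a triangle $uvw$ we have
$$\xi(uv)+\omega(u,v)=\xi(uv)+\xi(uw)-\xi(vw)=\xi(uw)+\omega(u,w).$$
The neighborhood of $u$ is connected, so $\xi(uv)+\omega(u,v)$ depends only on $u$. Applying this at two opposite vertices of an alternating 4-cycle shows that its $\xi$-value is, up to sign, the sum of $\omega$ around it.

Suppose that some such sum is non-zero. The four vertices then have no common neighbor, so they lie in distinct classes. Extend them to a copy of $R$ with one vertex in each class. Lemma 8.3 gives a frame $(A,B,C,D)$ of sizes $(s,4,t,4)$ with $T\le T_{s,t}$.

Each of the cliques $A\cup B$, $B\cup C$, $C\cup D$, $D\cup A$ has a potential. Each of these satisfies $\varphi(u)-\varphi(v)=\omega(u,v)$ on edges. Every part has a connected blowup, so two potentials differ by a constant on any part they share.

Normalize the last three potentials to agree on $C$ and on $D$. Their constants $\alpha$ then agree as well, because $C$ and $D$ contain edges. We obtain one pair $(\alpha,\varphi)$ representing $\xi$ on these three cliques. Comparison with the potential on $A\cup B$ shows that $\xi(uv)-\alpha-\varphi(u)-\varphi(v)$ is a constant $\epsilon$ on the edges between $A$ and $B$.

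Since $\chi\le4$, each partition in the definition of $\tau_{s,t}$ gives a copy of $F$ in the blowup of the frame. Hence $\tau_{s,t}\epsilon=0$, so $\epsilon=0$. But then no 4-cycle through $A,B,C,D$ is twisted, a contradiction. ∎

## 9 Proof of the main results

### 9.1 Proof of Theorem 1.7

We have $\delta_F\ge\delta_F^*$ by definition, and $\delta_F\ge\lambda(F)$ by Lemma 6.1. Put $\delta=\max\{\delta_F^*,\lambda(F),2/3\}$. Then $\delta_F\le\delta$, trivially if $\delta=1$ and by Lemma 5.6 otherwise. ∎

### 9.2 Proof of Theorem 1.3

If $2m\mid n$, then $K_{\chi-1}(n)$ is $F$-divisible and contains no copy of $F$. Thus $\delta_F^*\ge1-1/(\chi-1)\ge3/4$, and Theorem 1.7 gives $\delta_F=\max\{\delta_F^*,\lambda(F)\}$. We now apply Lemmas 7.2 and 8.2.

In the first case, $K_{\chi+2}$ is flexible and $K_{\chi+1}$ is not, so $\lambda(F)=1-1/(\chi+1)$. In the second, $K_{\chi+1}$ is flexible and $K_\chi$ is not, so $\lambda(F)=1-1/\chi$. In the third, $K_\chi$ is flexible, so $\lambda(F)\le1-1/(\chi-1)\le\delta_F^*$. ∎

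### 9.3 Proof of Theorem 1.5

By Theorem 1.7, it suffices to show that $\max\{\lambda(F),7/10\}=\lambda_0(F)$. The inequality "$\ge$" follows from Lemmas 6.2, 7.1 and 7.2.

For the converse, let $\delta(R)>\lambda_0(F)|R|$. We show that $R$ is flexible. If $\lambda_0(F)=4/5$, apply Lemma 8.2 with $k=6\ge\chi+2$. Otherwise $\gamma_5=1$, so $K_5$ is flexible by Lemma 7.2. If $\lambda_0(F)=3/4$, apply Lemma 8.2 with $k=5$. If $\lambda_0(F)<3/4$, then $K_4$ is flexible by Lemma 7.1. Moreover, every pair with $T\le T_{s,t}$ has $\delta_{s,t}>\lambda_0(F)$, and hence $\sigma_{s,t}=\tau_{s,t}=1$. So Lemma 8.4 applies. ∎

## 10 Examples

We evaluate the test of Theorem 1.3 on two families with $\chi\ge5$.

- **Graphs with a leaf.** Let $v$ have a single neighbor $u$, and take a $\chi$-coloring with $u\in A_3$ and $v\in A_1$. Moving $v$ to $A_5$ changes each of the three expressions in Definition 1.2 by $\pm1$, the first being evaluated at $u$. Thus $\theta_\chi=\beta_\chi=\gamma_\chi=r=1$. Also $\gamma_{\chi+1}\mid\gamma_\chi$. Hence $\delta_F=\delta_F^*$.

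- **Complete multipartite graphs.** Let $F=K_{a_1,\dots,a_\chi}$ and $p=\gcd\{a_i-a_j\}$. A $(\chi+1)$-coloring splits one part into two classes, one of which may be empty. In such a coloring,
$$e(A_i,A_j)\equiv a_1(|A_i|+|A_j|-a_1)\pmod p,$$
so $p\mid\gamma_{\chi+1}$. If the split part is $A_1\cup A_2$, then moving a vertex between $A_1$ and $A_2$ changes the expression defining $\gamma_{\chi+1}$ by $\pm(|A_3|-|A_4|)$. Hence $\gamma_{\chi+1}=p$, and the first case of Theorem 1.3 holds exactly when $p\ne1$. The graph $K_{1,1,1,1,2}$ has $p=1$ and $\gamma_5=0$, so it falls under the second case. The graph $K_{1,1,2,2,4}$ has $p=\theta_5=\beta_5=\gamma_5=r=1$, so it falls under the third.
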